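\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\title{\bf Can the Baryon Number Density\\ Generate the Cosmological Constant?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a toy model in which the baryon number density of the early universe leaves behind a positive cosmological constant. Minamizaki and Sugamoto proposed a relation $\Lambda_{\rm obs}=-V_0+\Lambda_1$ with $\Lambda_1\propto n_B^2$. Their two terms must cancel to 38 digits, and $\Lambda_1$ is a kinetic energy that redshifts away. We place their complex scalar on a hyperbolic plane. The baryon density then displaces its phase, and a growing kinetic term freezes the displacement. We obtain the frozen energy in closed form and prove, from the nonlinear homogeneous equations, that it persists. A potential of height $(3\,{\rm GeV})^4$ and a Planck-suppressed coupling give the observed magnitude with no cancellation. The energy of the ground state must either vanish or be removed by vacuum energy sequestering, which we show can be done without changing the result.
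\end{abstract}

\section{Introduction}

The main result of this paper is a local field theory in which the observed dark energy density $\Lambda_{\rm obs}$ is produced by the baryon asymmetry, according to
\begin{equation}
\Lambda_{\rm obs}=C_p^2\left(\frac{a(T_*)}{a(T_0)}\right)^{-6}\frac{n_B^2(T_0)}{2F^2},
\label{main}
\end{equation}
with
\begin{equation}
C_p=2^\sigma\,
\frac{\Gamma\!\left(1+\frac{5\sigma}{6}\right)\Gamma\!\left(\frac12+\frac{\sigma}{2}\right)}
{\Gamma\!\left(\frac12+\frac{\sigma}{3}\right)},
\qquad \sigma=\frac{3}{2(p-1)}.
\label{Cp}
\end{equation}
In these formulae $a$ is the scale factor, $T_0$ is the present temperature, and $1/F$ is the coupling of a complex scalar to the baryon current. The decay constant of the phase of this scalar grows as $t^p$, with $p>1$, and the phase freezes at a temperature $T_*$ which we compute. We have $C_{3/2}=30$, and $C_p\to1$ as $p\to\infty$. Equation (\ref{main}) holds at leading order in $n_B$ when baryogenesis is smooth and ends well before $T_*$. We also give the result for an arbitrary history of baryogenesis.

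Observations give \cite{Planck}
\begin{equation}
\Lambda_{\rm obs}\approx2.5\times10^{-47}\,{\rm GeV}^4,\qquad
Y_B\equiv n_B/s\approx8.7\times10^{-11},
\label{data}
\end{equation}
where $s$ is the entropy density. If $F$ is the reduced Planck mass and $p=3/2$, these numbers satisfy Eq.~(\ref{main}) for $T_*\approx6\,{\rm GeV}$. The Lagrangian of the scalar then contains neither the meV scale nor the present Hubble scale.

Equation (\ref{main}) improves the relation of Minamizaki and Sugamoto \cite{MS} in two ways. It contains no large negative term to be cancelled, so that $\Lambda_{\rm obs}$ is small because $n_B/F$ is small. Moreover, the energy it describes stays constant as the universe expands. We offer no new reason for the energy of the ground state to vanish. We first assume that it does, and then show that the known sequestering mechanism \cite{KP,KPSZ} removes an arbitrary ground state energy while preserving Eq.~(\ref{main}).

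Section 2 reviews the earlier models and describes our mechanism in words. Section 3 defines the model and derives the relation. Section 4 discusses fluctuations and the limitations that remain.

\section{Minamizaki--Sugamoto and Related Models}

Building on the work of Dimopoulos and Susskind \cite{DS} and of Yoshimura \cite{Y}, Ref.~\cite{MS} couples a scalar $\phi_re^{i\theta}$ to baryons through the Cohen--Kaplan term $q^{-1}(\partial_\mu\theta)j_B^\mu$ \cite{CK}. If the total charge vanishes, then $\dot\theta\propto n_B$. Evaluating the energy at the temperature $T_B$ of baryogenesis, the authors find
\begin{equation}
\Lambda_{\rm obs}=-V_0+\left(\frac{a(T_B)}{a(T_0)}\right)^{-6}
\frac{n_B^2(T_0)}{8q^2\phi_r^2}.
\label{MSrel}
\end{equation}
For their parameters the second term is $10^{-8}\,{\rm GeV}^4$, so $V_0$ has to be tuned.

A larger $\phi_r$ would reduce this term, but would not turn it into a cosmological constant. At fixed $\phi_r$ the rotational energy is proportional to $n_B^2(t)\propto a^{-6}$, and only $-V_0$ survives. The alternative formulae suggested in Ref.~\cite{MS}, proportional to $a^{3x}n_B^{x+1}$, decay as $a^{-3}$. A rotating scalar can have negative pressure if its radius varies \cite{BCK}, but it then generically breaks up into Q-balls \cite{Kasuya}. Likewise, the superfluid members of the class of $\Lambda$-media, whose pressure is minus their energy density, have a gradient instability \cite{CCP}.

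Other links between baryons and dark energy are known. A quintessence field can generate the asymmetry \cite{LWFZ,DNT} or store an opposite one \cite{BEG}, but the size of the dark energy is then an input in its potential. The weak axion of Bittar and Wagner \cite{BW}, the phase associated with $B+L$, obtains its energy scale from neutrino masses, with the vacuum energy assumed to vanish. Barrow and Shaw \cite{BS} use a nonlocal variational principle to relate $\Lambda_{\rm obs}$ to the baryon density, the spatial curvature and the time of observation. Matter can also displace the axion of an axio-dilaton model and produce a temporary cosmological constant, which disappears as the matter is diluted \cite{Smith}. We know of no earlier model in which the net baryon density leaves a lasting dark energy of calculable size.

Several of our ingredients are borrowed. Axio-dilaton cosmology with an exponential potential was studied in Ref.~\cite{ST}. Large kinetic terms were used to slow or stop a scalar in Refs.~\cite{HW,MR,CMS}. Dark energy as a frozen relic of an early epoch, in that case of inflationary fluctuations, appears in Ref.~\cite{Ringeval}. What we add is the baryon current as the source, the resulting relation, and a proof that the relic persists.

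The mechanism has a mechanical analogue. A charged particle rolls down a valley in a weak magnetic field, whose role is played by $n_B$. The Lorentz force pushes it slightly up one side of the valley. Meanwhile its inertia for sideways motion grows. By the time the magnetic field has faded, the particle is too heavy to slide back, and it keeps its small extra potential energy.

\section{The Toy Model}

\subsection{Action and equations of motion}

We couple the following action to Einstein gravity with reduced Planck mass $M$:
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac12(\partial\chi)^2+\frac12f^2(\partial\theta)^2
+\frac fF(\partial_\mu\theta)j_B^\mu-V+{\cal L}_m\right],
\label{action}
\end{equation}
\begin{equation}
f=Le^{\chi/L},\qquad
V=-V_0+U(\chi)+\frac12\mu^4\theta^2,\qquad
U=v^4e^{-\lambda\chi/M}.
\end{equation}
Here ${\cal L}_m$ contains the Standard Model, dark matter and any mechanism of baryogenesis. The last term of $V$ may be regarded as the expansion of a periodic potential about its minimum, since $\theta$ will remain tiny. We assume
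\begin{equation}
\lambda>2,\qquad p\equiv\frac{2M}{\lambda L}>1,
\end{equation}
and we set $V_0=0$ until section 3.4.

In terms of the complex scalar $\tau=\theta+ie^{-\chi/L}$, the kinetic term is $L^2|\partial\tau|^2/2({\rm Im}\,\tau)^2$, that of the hyperbolic plane. The baryons couple to the one-form $A=f\,d\theta/F$, and $dA$ is a constant multiple of the area form of this plane. This is the magnetic field of section 2. For constant $f$ the coupling would be the Cohen--Kaplan term, with $q=F/f$.

Consider a spatially flat Robertson--Walker universe, and define
\begin{equation}
m=\frac{\mu^2}{f},\qquad b=\frac{n_B(t)}{F},\qquad
\psi=\mu^2\theta,\qquad y=f\dot\theta+b.
\end{equation}
Thus $m$ is the mass of the phase, $\psi^2/2$ is its potential energy, and $fy$ is its canonical momentum per unit volume. The field equations are
\begin{align}
&\dot\psi=m(y-b),\qquad \frac{d}{dt}\left(\frac{a^3y}{m}\right)=-a^3\psi,
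\label{eqtheta}\\
&\ddot\chi+3H\dot\chi=-\frac{dU}{d\chi}+\frac{y(y-b)}{L},
\label{eqchi}\\
&3M^2H^2=\rho+\frac12\dot\chi^2+\frac12(y-b)^2+U+\frac12\psi^2,
\label{friedmann}
\end{align}
where $\rho$ is the energy density of matter and radiation. We denote their pressure by $P$. Once baryon number is conserved, a homogeneous $A_0$ can be removed from the matter equations by a phase rotation. Then $b\propto a^{-3}$ and $\dot\rho=-3H(\rho+P)$, and Eqs.~(\ref{eqtheta})--(\ref{friedmann}) give
\begin{equation}
2M^2\dot H=-\left[\rho+P+\dot\chi^2+(y-b)^2\right].
\label{Hdot}
\end{equation}

\subsection{The energy left by the baryons}

Let the phase rest at its minimum, $\psi=y=0$, at a time $t_i$ before baryogenesis. Then $\psi$ and $y$ are of first order in $b$, and they affect $\chi$ and $H$ only at second order. In this subsection we drop the second-order terms. For the parameters of section 3.5 their relative size at $T_*$ is $\psi^2/U\sim10^{-48}$.

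We take the background to be the scaling solution of the radiation era, which is the attractor for $\lambda>2$ \cite{CLW}:
\begin{equation}
H=\frac1{2t},\qquad \dot\chi=\frac{2M}{\lambda t},\qquad
U=\frac{M^2}{\lambda^2t^2},\qquad
f=L\left(\frac{\lambda v^2t}{M}\right)^p.
\label{scaling}
\end{equation}
Since $p>1$, the phase has only a finite number of oscillations ahead of it. A convenient time variable is therefore
\begin{equation}
z=\int_t^\infty m\,dt'=\frac{mt}{p-1}=\left(\frac{t_*}{t}\right)^{p-1},\qquad
t_*=\frac{M}{\lambda v^2}\left[\frac{p\,\mu^2}{2(p-1)v^2}\right]^{\frac1{p-1}}.
\label{z}
\end{equation}
We define $T_*$ as the temperature at $t_*$, which we assume to lie well within the radiation era. With a prime denoting $d/dz$, Eq.~(\ref{eqtheta}) becomes
\begin{equation}
\psi'=b-y,\qquad y'=\frac{2\alpha+1}{z}\,y+\psi,\qquad
\alpha=\frac{5}{4(p-1)}=\frac{5\sigma}{6}.
\label{linear}
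\end{equation}
After baryogenesis $b\propto t^{-3/2}$, so that $b=b_*z^\sigma$ with constant $b_*$.

We first show that $\psi$ has a limit at late times, $z\to0$. Equation (\ref{linear}) gives $\frac12(\psi^2+y^2)'\ge\psi b$. Hence $(\psi^2+y^2)^{1/2}\le\int_z^{z_i}|b|\,d\zeta$, and $\psi$ is bounded. The second equation integrates to
\begin{equation}
y=-z^{2\alpha+1}\int_z^{z_i}\zeta^{-2\alpha-1}\psi(\zeta)\,d\zeta,
\qquad\mbox{so}\qquad |y|\le\frac{z}{2\alpha}\sup|\psi|.
\label{ybound}
\end{equation}
The first equation then shows that
\begin{equation}
\psi(z)=\psi(0)+O(z^2)+O(z^{1+\sigma}).
\label{approach}
\end{equation}

To find the limit, introduce
\begin{equation}
K(z)=\Gamma(1+\alpha)\left(\frac2z\right)^\alpha J_\alpha(z).
\end{equation}
This function satisfies $K''+(2\alpha+1)K'/z+K=0$, with $K(0)=1$ and $K'(0)=0$. By Eq.~(\ref{linear}), $(K\psi-K'y)'=Kb$. Integrating from $0$ to $z_i$, beyond which $b$ vanishes, we obtain
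\begin{equation}
\psi(0)=-\frac1F\int_0^\infty K(z)\,n_B(z)\,dz.
\label{kernel}
\end{equation}
This holds for any history of baryogenesis. Since $K=O(z^{-\alpha-1/2})$, it is absolutely integrable for $p<7/2$. In that range the frozen energy $\psi(0)^2/2$ is at most a $p$-dependent constant times $\max n_B^2/F^2$, whatever the heights $v^4$ and $\mu^4$ of the potentials.

Now let baryogenesis end at $z_B\gg1$, and write $b=b_*z^\sigma B(x)$ with $x=z/z_B$. We take $B$ to be a fixed smooth function, equal to $1$ for $x\le1$ and to $0$ for large $x$. With $\kappa=\sigma-\alpha$, we need the integral $I=\int_0^\infty z^\kappa BJ_\alpha\,dz$. The identity $(z^{\alpha+1}J_{\alpha+1})'=z^{\alpha+1}J_\alpha$ and an integration by parts give
\begin{equation}
I=\int_0^\infty z^{\kappa-1}\left[(\alpha+1-\kappa)B-x\frac{dB}{dx}\right]J_{\alpha+1}\,dz,
\end{equation}
the boundary term at the origin being $O(z^{\sigma+1})$. After $N$ such steps,
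$I=\int_0^\infty z^{\kappa-N}B_N(x)J_{\alpha+N}\,dz$. Here $B_N$ is bounded, and for $x\le1$ it equals
\begin{equation}
c_N=\prod_{j=0}^{N-1}(\alpha+1-\kappa+2j).
\end{equation}
For $N>\kappa+1$, replacing $B_N$ by $c_N$ everywhere changes $I$ by $O(z_B^{\kappa+1-N})$, because $|J_{\alpha+N}|\le1$. We then use Weber's integral \cite{Watson},
\begin{equation}
\int_0^\infty z^rJ_\nu(z)\,dz=
2^r\,\frac{\Gamma\left(\frac{\nu+r+1}{2}\right)}{\Gamma\left(\frac{\nu-r+1}{2}\right)},
\qquad -\nu-1<r<\frac12.
\end{equation}
The dependence on $N$ cancels, leaving $2^\kappa\Gamma(\frac{1+\sigma}2)/\Gamma(\frac{\alpha+1-\kappa}2)$. Multiplying by $2^\alpha\Gamma(1+\alpha)$, we find
\begin{equation}
\psi(0)=-C_p\,\frac{n_B(T_*)}{F},
\label{frozen}
\end{equation}
with $C_p$ given by Eq.~(\ref{Cp}). The relative error falls faster than any power of $z_B$. The details of baryogenesis have dropped out.

The case $p=3/2$ provides an elementary check. There $z=m/H$, $\sigma=3$ and $2\alpha+1=6$, and Eq.~(\ref{linear}) has the nonoscillating solution
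\begin{equation}
\psi=-3b_*(z^2+10),\qquad y=b_*(z^3+6z),
\end{equation}
in agreement with $C_{3/2}=30$. If the baryons instead appear suddenly at $z_B$, Eq.~(\ref{kernel}) replaces $30$ by $15\,(2+\cos z_B-3z_B^{-1}\sin z_B)$. For large $z_B$ this lies between about $15$ and $45$, so the order of magnitude is unchanged.

\subsection{Persistence of the energy}

The background (\ref{scaling}) eventually fails, because first matter and then $\psi^2/2$ itself come to dominate. We therefore return to the full system (\ref{eqtheta})--(\ref{Hdot}) and make no approximation.

Suppose that for $t\ge t_1$ baryon number is conserved and $0\le P\le\rho/3$. A subscript $1$ denotes values at $t_1$, where $H_1>0$ and $\rho_1>0$. Set $a_1=1$, $h=(\rho_1/3M^2)^{1/2}$, and
\begin{equation}
\epsilon=\frac{m_1^2M^2}{3\lambda U_1}
\left[\sqrt6+\frac{3}{(p-1)\lambda}+\frac{\dot\chi_1}{2Mh}\right],\qquad
\delta=\frac{m_1}{h}\left(|y_1|+|b_1|\right).
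\end{equation}
We shall prove the following statement.

\medskip\noindent
{\it If $\dot\chi_1\ge b_1^2/(4Lh)$ and $\epsilon<1$, the solution exists for all $t\ge t_1$ and obeys}
\begin{equation}
\int_{t_1}^\infty|\dot\psi|\,dt\le\frac{\epsilon|\psi_1|+\delta}{1-\epsilon}.
\label{drift}
\end{equation}
{\it Moreover, $\psi$ tends to a limit $\psi_\infty$, and $3M^2H^2\to\psi_\infty^2/2$.}
\medskip

By Eq.~(\ref{Hdot}), $H$ does not increase. All terms in Eq.~(\ref{friedmann}) are nonnegative, so $\dot\chi$, $y$ and $\psi$ are bounded, and the solution exists for all later times. Since $P\le\rho/3$, we have $\rho\ge\rho_1/a^4$ and $H\ge h/a^2$. Thus $a\to\infty$. Using $dt=da/(aH)$, we find
\begin{equation}
\int_{t_1}^\infty\frac{dt}{a^3}\le\frac1h,\qquad
\int_{t_1}^\infty\frac{dt}{a^6H}\le\frac1{2h^2},\qquad
\int_{t_1}^ta^3\,dt'\le\frac{a^3(t)}{3H(t)}.
\label{integrals}
\end{equation}

The reaction of the phase on $\chi$ is bounded below, because $y(y-b)\ge-b^2/4$. Therefore
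\begin{equation}
\frac{\lambda U}{M}\le\ddot\chi+3H\dot\chi+\frac{b_1^2}{4La^6}.
\label{ineq}
\end{equation}
Multiplying by $a^3$ and integrating gives $a^3\dot\chi\ge\dot\chi_1-b_1^2/(4Lh)\ge0$. Hence $U$ and $m$ do not increase, and $0\le\dot\chi\le\sqrt6MH$.

Next let $w=(U/U_1)^{p-1}$, which starts at $1$ and does not increase. Multiply Eq.~(\ref{ineq}) by $w/H$ and integrate from $t_1$ to $t$. The first term on the right gives
\begin{align}
\int\frac{w\ddot\chi}{H}\,dt'
&=\left[\frac{w\dot\chi}{H}\right]_{t_1}^t
-\int\frac{\dot w\dot\chi}{H}\,dt'+\int\frac{w\dot\chi\dot H}{H^2}\,dt'\nonumber\\
&\le\sqrt6Mw+\sqrt6M(1-w)=\sqrt6M.
\end{align}
The second gives $3\int w\,d\chi\le3M/[(p-1)\lambda]$. By Eq.~(\ref{integrals}), the third gives at most $b_1^2/(8Lh^2)\le\dot\chi_1/(2h)$. The definition of $p$ implies $m^2=m_1^2(U/U_1)^p=m_1^2wU/U_1$, so these three bounds combine into
\begin{equation}
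\int_{t_1}^\infty\frac{m^2}{3H}\,dt\le\epsilon.
\label{key}
\end{equation}

Now put $D(t)=\int_{t_1}^t|\dot\psi|\,dt'$, so that $|\psi|\le|\psi_1|+D(t)$ up to time $t$. Integrating the second equation in (\ref{eqtheta}) and using Eq.~(\ref{integrals}) gives
$|y|\le|y_1|/a^3+m(|\psi_1|+D)/(3H)$. The first equation then yields
\begin{equation}
|\dot\psi|\le\frac{m_1(|y_1|+|b_1|)}{a^3}+\frac{m^2}{3H}\left(|\psi_1|+D\right).
\end{equation}
Since $D$ is nondecreasing, integration gives $D\le\delta+\epsilon(|\psi_1|+D)$. This proves Eq.~(\ref{drift}), and with it the convergence of $\psi$.

Finally, Eq.~(\ref{key}) and the monotonicity of $m$ and $H$ force $m\to0$, and hence $U\to0$. Also $\rho\to0$. Both $H$ and $\psi$ converge, so by Eq.~(\ref{friedmann}) the kinetic energy converges. It is integrable in time by Eq.~(\ref{Hdot}), so its limit is zero. Thus $3M^2H^2\to\psi_\infty^2/2$, and the statement is proved.

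\medskip
We apply it at a time $t_1$ in the radiation era with $z_1\ll1$. The condition on $\dot\chi_1$ holds there because $b_1^2\ll U_1$. Equations (\ref{scaling}) and (\ref{ybound}) give $\epsilon=O(z_1^2)$ and $\delta=O(z_1^2)+O(z_1^{1+\sigma})$. By Eqs.~(\ref{approach}) and (\ref{drift}), $\psi$ stays equal to the value (\ref{frozen}) at all later times, up to corrections of this order. The universe therefore approaches de Sitter space with $\Lambda_{\rm obs}=C_p^2n_B^2(T_*)/(2F^2)$. Conservation of $a^3n_B$ turns this into Eq.~(\ref{main}).

\subsection{An arbitrary potential minimum}

So far $V_0=0$. The energy we have found belongs to an excited state, so a mechanism that cancels the energy of the ground state need not cancel it. We verify this for vacuum energy sequestering.

In its local formulation \cite{KPSZ}, auxiliary fields add a constant $\Lambda_c$ to the vacuum energy and otherwise leave Einstein's equations unchanged. The constant is fixed by requiring the spacetime average $\langle R\rangle$ of the scalar curvature to be proportional to a ratio of two four-form fluxes. We choose the sector in which this ratio vanishes. The condition is then $\langle R\rangle=0$, as in the original formulation \cite{KP}, and it makes no reference to $V_0$.

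We must allow the fields to reach their ground state eventually. Choose any $\chi_w$ beyond the present value of $\chi$. For $\chi>\chi_w$, continue $U$ smoothly so that it has a single critical point, a minimum with $U=0$, and then grows without bound. Equation (\ref{friedmann}) now contains the extra constant $c=\Lambda_c-V_0$. We keep the assumptions of section 3.3 on the matter, and show that every solution which expands forever has
\begin{equation}
\langle R\rangle=4c/M^2,
\label{average}
\end{equation}
in the convention $R=6\dot H+12H^2$.

Since $0\le H\le H_1$, Eq.~(\ref{friedmann}) bounds $\dot\chi$, $y$, $\psi$ and $U$. Thus $\chi$ stays in a compact interval, and $m$ is bounded above and away from zero. By Eq.~(\ref{Hdot}), $\rho$, $\dot\chi^2$ and $(y-b)^2$ are integrable in time. As $\rho\ge\rho_1/a^4$, this requires $a\to\infty$, so $\rho,b\to0$. The functions $\dot\chi^2$ and $(y-b)^2$ have bounded derivatives, so they too tend to zero.

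The field equations now read $\ddot\chi=-dU/d\chi+o(1)$ and $\dot y=-m\psi+o(1)$. Integrate them over late time intervals of fixed length, during which $\chi$ and $\psi$ change by $o(1)$. This shows that $dU/d\chi\to0$ and $\psi\to0$. Consequently $3M^2H^2\to c$ and $\dot H\to0$. The four-volume diverges in the future, so the average of $R$ equals its limit, which is Eq.~(\ref{average}).

Among universes that expand forever, the constraint therefore sets $c=0$ for every $V_0$. Conversely, if $c=0$, Eq.~(\ref{friedmann}) keeps $H$ positive, so the constraint is satisfied. Until $\chi$ reaches $\chi_w$, the equations are exactly those of sections 3.2 and 3.3. Hence Eq.~(\ref{main}) holds today for arbitrary $V_0$, although in this version the dark energy decays in the far future.

The choice $U_{\min}=0$ is only a convenience. Another value would shift $\Lambda_{\rm obs}$ by $-U_{\min}$. For any nonnegative continuation, $U_{\min}$ is less than the present value of $U$, which is of order $\Lambda_{\rm obs}/\lambda^2$.

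\subsection{Numerical values}

Take $F=M=2.4\times10^{18}\,{\rm GeV}$, $\mu=v$, $\lambda=40$ and $L=M/30$, so that $p=3/2$. The field $\chi$ then carries a fraction $3/\lambda^2\approx0.2\%$ of the energy in the matter era, within the bound on early dark energy of Ref.~\cite{PlanckDE}.

Equation (\ref{z}) gives $H(t_*)=2\lambda v^2/(9M)$. With $g_*=80$ relativistic degrees of freedom, $H=2.96\,T^2/M$ and $s=35.1\,T^3$. Thus $T_*=1.73\,v$, and
\begin{equation}
\Lambda_{\rm obs}=\frac{450\,n_B^2(T_*)}{M^2}
\approx1.5\times10^7\,\frac{Y_B^2v^6}{M^2}
\approx2.5\times10^{-47}\,{\rm GeV}^4\left(\frac{v}{3.3\,{\rm GeV}}\right)^6.
\label{number}
\end{equation}
The observed value corresponds to $v\approx3.3\,{\rm GeV}$ and $T_*\approx5.7\,{\rm GeV}$. This is well below the electroweak scale, so baryogenesis at or above that scale has $z_B\gg1$, as assumed. The drift parameter is $\epsilon\approx9\,(T_1/T_*)^2$, where $T_1$ is the temperature at $t_1$. We have held $g_*$ fixed before $t_1$. Its actual variation will modify the coefficient in Eq.~(\ref{number}), but $v$ depends only on the sixth root of that coefficient.

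\section{Discussion}

Reference \cite{MS} was motivated by the observation that $\Lambda_{\rm obs}$ and $n_B$ are similarly small in GeV units, and it sought a theory near that scale in which one explains the other. In Eq.~(\ref{number}), a GeV-scale potential produces a dark energy some 49 orders of magnitude below its own height. The suppression comes from $Y_B^2$ and $(v/M)^2$, and it involves no cancellation. The scale $v$ is fitted, so we have explained this hierarchy without predicting the precise value of $\Lambda_{\rm obs}$.

Matter loops do not spoil the potential. Matter couples to the scalars only through $A_\mu$, which is invariant under shifts of $\theta$ and under rescalings of $\tau$. These transformations act transitively on the field space, so matter loops can add only a constant to $V$. We have assumed that the minimum in $\theta$ does not depend on $\chi$, as is the case for a potential even in $\theta$. We have also assumed that $\theta$ starts at this minimum. Since $m\gg H$ at early times, inflation could prepare this state, but we have not modelled that stage.

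The field-space metric is positive and the coupling to baryons is linear in derivatives. The scalars therefore have no ghost or gradient instability, and they propagate at the speed of light. A free mode of the phase obeys
\begin{equation}
\ddot\theta_k+\left(3H+2\dot f/f\right)\dot\theta_k+\omega^2\theta_k=0,
\qquad \omega^2=k^2/a^2+m^2.
\end{equation}
It follows that
\begin{equation}
\frac{d}{dt}\left(|\theta_k|^2+\frac{|\dot\theta_k|^2}{\omega^2}\right)
=-\frac{2|\dot\theta_k|^2}{\omega^2}\,\frac{d}{dt}\ln\left(a^3f^2\omega\right)\le0
\end{equation}
as long as $a$ and $f$ increase. There is thus no unstable band of the kind that produces Q-balls.

The canonically normalized fluctuation $f\theta_k$ does grow outside the horizon, as is familiar for negatively curved field spaces \cite{RT}. Here we have only order-of-magnitude estimates. A mode entering the horizon carries a gradient energy of about $\Lambda_{\rm obs}(H/m)^2(\delta\theta/\theta)^2$. In our example $m/H\sim10^{-13}$ today, so we need $\delta\theta/\theta\lesssim10^{-15}$ on the present horizon scale, where $k/(a_*H_*)\sim10^{-12}$.

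Adiabatic perturbations meet this requirement easily. Every large region has the same history, and their effect is of order $10^{-5}(k/a_*H_*)^2$. Vacuum fluctuations frozen at $t_*$ give about $10^{-27}$. Isocurvature perturbations in $\chi$ or $Y_B$, however, enter $\delta\theta/\theta$ without a gradient suppression, and they are tightly constrained. For $\chi$, an inflationary Hubble rate below about $10^{-15}L\sim100\,{\rm GeV}$ would suffice. The constraint weakens as $p$ approaches $1$.

The model can therefore be refuted. For the parameters above it requires essentially no baryon isocurvature, and its dark energy differs from a cosmological constant only through the small contribution of $\chi$. A detection of baryon isocurvature, or of appreciable evolution of dark energy, would exclude it.

Two theoretical questions remain open. Although $\chi$ moves by only about $3M$ after $t_*$, the decay constant $f$ becomes far larger than $M$, and we do not know whether quantum gravity permits this at fixed $\mu$. In addition, our treatment of $V_0$ inherits the assumptions of sequestering, including the choice of flux sector and the neglect of graviton loops.

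\end{document}
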